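\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newcommand{\la}{\lambda}
\newcommand{\ul}{{\underline{\lambda}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sll}{\mathfrak{sl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{Braids inside the centralizer algebras of quantum groups}
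\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract.} We study the Zariski closure of the braid group acting on a
tensor product of irreducible representations of a quantum group, for an arbitrary
simple Lie algebra, arbitrary highest weights and generic $q$. On all the isotypic
components that are not within bounded distance of the boundary of the weight polytope,
we prove that it is as large as the diagram automorphisms allow. These components include
the invariants of all high tensor powers. For high tensor powers of a representation with
regular highest weight, in simply laced type, we determine the closure on all components.
We deduce the topological closure at roots of unity of large order.

\section{Introduction}

Let $B_n$ be the braid group on $n$ strands and $P_n$ the pure braid group. The commutator
subgroup of a group $H$ is written $H'$. Let $\g$ be a complex simple Lie algebra with
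simple roots $\alpha_i$, endowed with the invariant form for which short roots have square
length $2$. We write the parameter of the quantum group $U_q(\g)$ as $q=v^m$. Here $m>0$ is
an integer such that $m(\nu,\nu')\in\Z$ for all weights $\nu,\nu'$ of $\g$ or of one of
the subalgebras attached to its subdiagrams.

Let $\ul=(\la_1,\dots,\la_n)$ be a sequence of nonzero dominant weights. Let $\SSS_\ul$ be
its stabilizer in the symmetric group, and $B_\ul\supset P_n$ the preimage of $\SSS_\ul$ in
$B_n$. The $R$-matrix makes $B_\ul$ act on the $U_q(\g)$-module
$$V(\ul)=V_{\la_1}\otimes\dots\otimes V_{\la_n},$$
hence on the space $M_\mu$ of its highest weight vectors of any given weight $\mu$. By the
Drinfeld--Kohno theorem these are also the monodromy representations of the KZ equations.
Our subject is the Zariski closure of their image.

For tensor powers of the vector representation of a classical Lie algebra, the action
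factors through a Hecke algebra or a Birman-Wenzl-Murakami algebra, and much is known.
Marin computed the generic closure for the Hecke algebra \cite{M1}, for the Krammer
representation \cite{M2} and for the Birman-Wenzl-Murakami algebra \cite{M3}. Roots of unity
are treated in \cite{FLW,LRW}. See also \cite{KUP,STO}, and \cite{DGS} for recent density
results in the $\mathrm{SO}(3)$ theory. The proofs in \cite{M1,M3,FLW,LRW} rest on an explicit
multiplicity-free branching rule, or on the fact that an Artin generator has at most three
eigenvalues. Neither is available for a general highest weight.

In general it is not even clear that $M_\mu$ is irreducible. Lehrer and Zhang \cite{LZ}
proved that braids generate the centralizer algebra for the short list of strongly
multiplicity free modules, and Jackson and Kerler \cite{JK} proved irreducibility for the
generic Verma module of $\sll_2$. On the other hand, Wenzl \cite{W2} showed that an
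additional generator is needed for the minuscule representations of $E_6$ and $E_7$.
Unexpected reducibility also occurs for the related Casimir connection \cite{MTL}.

There are two visible obstructions to density. The first one comes from the group $D_\ul$
of the diagram automorphisms that fix all the $\la_j$. This group acts on $V(\ul)$ and
commutes with the braids. If $D_\mu\subset D_\ul$ is the stabilizer of $\mu$ and $\chi$ is
an irreducible representation of $D_\mu$, we let
$$M_E=\Hom_{D_\mu}(\chi,M_\mu)\quad\text{for }E=(\mu,\chi).$$
The pairs $E$ are always taken up to conjugation by $D_\ul$, and we only retain those with
$M_E\neq 0$. If $D_\ul=1$, for instance if $\g$ has no diagram automorphism, the $M_E$ are
just the $M_\mu$.

The second obstruction lives near the boundary of the weight polytope. Write
$$\la_1+\dots+\la_n-\mu=\sum_i\beta_i\alpha_i,$$
and call $\min_i\beta_i$ the \emph{depth} of $\mu$, or of $E=(\mu,\chi)$. In depth $0$ the
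representation $M_\mu$ comes from a Levi subalgebra, and may be a tensor product. For the
vector representation of $\sll_N$, the hook with $N$ rows has depth $1$ and affords an
exterior power of the Burau representation. Our main result says that there is no other
obstruction.

\begin{theo}\label{maintheo}
Let $\Lambda$ be a finite set of nonzero dominant weights of $\g$. There exists an integer
$c$ with the following property. Let $n\geq 2$ and $\ul\in\Lambda^n$, and let $E$ run over
the pairs of depth at least $c$. Then, for $v\in\C^\times$ outside a finite set of algebraic
numbers depending on $\ul$,
\begin{enumerate}
\item the group algebra of $B_\ul$ maps onto $\prod_E\End(M_E)$;
\item the image of $P_n'$, and that of $B_\ul'$, is Zariski-dense in $\prod_E\SL(M_E)$.
\end{enumerate}
In particular this holds for all $n$ and all $\ul\in\Lambda^n$ when $q$ is transcendental.
\end{theo}

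The constant $c$ does not depend on $n$. All the coordinates of a nonzero dominant weight
on the simple roots are positive, so the depth of a fixed $\mu$ grows linearly with $n$.
The theorem thus applies to every fixed $\mu$ for $n$ large. For example, if $\g$ has no
diagram automorphism and $V$ is any nontrivial irreducible representation, then $B_n'$ is
Zariski-dense in the special linear group of the invariants of $V^{\otimes n}$, for all
large $n$.

The components left aside account for an exponentially small proportion of $V(\ul)$. Indeed,
in a basis of pure tensors of weight vectors, the condition $\beta_i<c$ forces all but
$c-1$ of the factors to lie in a fixed proper subspace. Moreover the dimension of an
irreducible constituent is polynomially bounded in $n$.

For a regular highest weight we can go down to the boundary. If $I$ is a connected
subdiagram, we let $\g_I$ be the corresponding simple subalgebra and $\la_I$ the restriction
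of $\la$ to it. We denote by $M_{I,E}$ the spaces $M_E$ attached to $\g_I$ and to
$(\la_I,\dots,\la_I)$.

\begin{theo}\label{theoreg}
Let $\la$ be a regular dominant weight and $\ul=(\la,\dots,\la)$. There exists $n_0$ such
that the following holds for $n\geq n_0$, and for $v$ outside a finite set of algebraic
numbers depending on $n$.
\begin{enumerate}
\item The conclusions of theorem \ref{maintheo} hold with $c=2$.
\item Assume that $\g$ is simply laced. Then the Zariski closure of $B_n'$ in
$\GL(V_\la^{\otimes n})$ is isomorphic to
$$\prod_I\prod_E\SL(M_{I,E}).$$
Here $I$ runs over the connected subdiagrams, up to isomorphisms preserving the labels
$(\la,\alpha_i)$, and $E$ runs over the pairs of depth at least $1$ for $\g_I$.
\end{enumerate}
\end{theo}

For $\g=\sll_2$ this covers all the colored Jones representations: for every color, and for
$n$ large, $B_n'$ is Zariski-dense in the product of all the $\SL(M_\mu)$.

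As in \cite{M3}, the topological closure follows in the unitary case. Let $\ell$ be a
multiple of the ratio between the square lengths of the long and of the short roots, and let
$v=\exp(\mathrm{i}\pi/m\ell)$. For $\ell$ large with respect to $\ul$, the $M_\mu$ are the
spaces of conformal blocks of genus $0$, and they are unitary by \cite{W1}. A closed
subgroup of $\prod\SU(M_E)$ which is Zariski-dense in $\prod\SL(M_E)$ is the whole group,
so we get the following.

\begin{cor}
With $c$ as in theorem \ref{maintheo}, let $\ul\in\Lambda^n$. For all large enough such
$\ell$, the image of $P_n'$ is dense in the compact group $\prod_E\SU(M_E)$, where $E$ runs
over the pairs of depth at least $c$.
\end{cor}

We do not obtain explicit values for $c$ and $n_0$, nor an exceptional set of parameters
independent of $n$. For a singular highest weight we do not classify the components of
small positive depth.

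The passage from braids to infinitesimal braids is the one of \cite{M1,M3}. From there on
the method is different, and uses neither a branching rule nor an induction on $n$. The
duals of the commutants of the infinitesimal braids, for all $n$ together, form a finitely
generated \emph{commutative} algebra, which is the classical counterpart of the bialgebra of
Faddeev, Reshetikhin and Takhtajan \cite{FRT}. Its spectrum is a monoid. We show that the
invertible part of this monoid is the expected group, and that the singular points lie over
the faces of the weight polytope. Finite generation then confines all the unexpected
intertwiners to bounded depth (\S 3). For a regular weight, a computation near the closed
orbit makes this precise (\S 4).

Density is deduced by applying the same irreducibility result to the \emph{semisimple} Lie
algebra $\g\oplus\g$, which controls tensor squares. That tensor squares control the Zariski
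closure is Larsen's alternative \cite{KATZ}, also familiar in quantum control \cite{ZS}. We
recall the argument in \S 5.

\section{Quantum groups and infinitesimal braids}

We refer to \cite{CP} for the basic facts on quantum groups. Let $(e_a)$ and $(e^a)$ be
dual bases of $\g$, and $\Omega=\sum e_a\otimes e^a$. We write $\Omega_{ij}$ for the action
of $\Omega$ on the $i$-th and $j$-th factors of a tensor product, and $\gamma_{ij}$ for the
standard generators of $P_n$. Let $\OO$ be the local ring of $\Q[v]$ at $v=1$.

Each $V_\la$ has a natural form which is a free $\OO$-module, and which reduces to the
classical module at $v=1$. The braiding is defined over $\OO$ and reduces to the flip. Its
square is diagonalizable over $\Q(v)$, its eigenvalues are powers of $v$, and it is
congruent to $1+2m(v-1)\Omega$ modulo $(v-1)^2$. A diagram automorphism fixing $\la$ acts on
$V_\la$ by fixing the highest weight vector, and it preserves the $R$-matrix.

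The highest weight vectors of weight $\mu$ form a saturated submodule, whose rank is the
classical multiplicity. The irreducible representations of $D_\mu\subset\SSS_3$ are defined
over $\Q$. Hence each $M_E$ is a free $\OO$-module, and it can be specialized at all but
finitely many values of $v$. We denote by $\overline{M}_E$ the complex vector space obtained
at $v=1$. On it, $B_\ul$ acts through $\SSS_\ul$, and $(\gamma_{ij}-1)/2m(v-1)$ acts by
$\Omega_{ij}$.

Let $G$ be the simply connected group with Lie algebra $\g$. By Clifford theory, the pairs
$E$ parametrize the irreducible representations of $G\rtimes D_\ul$ that occur in the
classical module $V(\ul)$. Denoting these representations by the same letter, we have
\begin{equation}\label{eqdec}
V(\ul)=\bigoplus_E E\otimes\overline{M}_E .
\end{equation}

On a tensor product of spaces $\overline{M}_E$, and on their symmetric and exterior squares,
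we let $\SSS_\ul$ act diagonally and $\Omega_{ij}$ act by
$\Omega_{ij}\otimes1+1\otimes\Omega_{ij}$. This is again the reduction of
$(\gamma_{ij}-1)/2m(v-1)$. From now on, \emph{almost all $v$} means all $v\in\C^\times$
outside a finite set of algebraic numbers. The following argument is that of
\cite[\S 4]{M3}.

\begin{lemma}\label{lemlift}
Let $N_1,\dots,N_k$ be modules of the form $M_E$, $M_E\otimes M_{E'}$, $S^2M_E$ or
$\Lambda^2M_E$. If $\SSS_\ul$ and the $\Omega_{ij}$ generate the algebra
$\prod_a\End(\overline{N}_a)$, then $B_\ul$ generates $\prod_a\End(N_a)$ for almost all $v$.
\end{lemma}

\begin{proof}
Choose a basis of $\prod_a\End(\overline{N}_a)$ made of words in the permutations and the
$\Omega_{ij}$. Replace each permutation by a braid lifting it, and $\Omega_{ij}$ by
$(\gamma_{ij}-1)/2m(v-1)$. The determinant of the resulting family is an element of $\OO$
which does not vanish at $v=1$. It is thus defined and nonzero for almost all $v$.
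\end{proof}

\section{The monoid of the Casimir tensor}

In this section and in the next one, everything is classical and defined over $\C$. We
replace $\g$ by a semisimple Lie algebra $\s$. It is endowed with an invariant form which is
a positive multiple of the Killing form on each simple ideal. We keep the notations
$\alpha_i$, $\Omega$ and $G$ for $\s$. We let $D$ be the group of the diagram automorphisms
of $\s$ that preserve the form. They may permute the simple ideals.

Let $W_1,\dots,W_r$ be faithful irreducible $\s$-modules, with highest weights
$\nu_1,\dots,\nu_r$. For $\bn\in\N^r$ we let
$$W^{\bn}=\bigotimes_pW_p^{\otimes n_p},\qquad \SSS_{\bn}=\prod_p\SSS_{n_p},\qquad
\nu(\bn)=\sum_pn_p\nu_p.$$
The group $D_{\bn}\subset D$ is the stabilizer of all the $\nu_p$ with $n_p>0$. The depth in
degree $\bn$ of an irreducible $\s$-module with highest weight $\mu$ is the smallest
coordinate of $\nu(\bn)-\mu$ on the simple roots. We let $W^{\bn}_{\geq c}$ be the sum of
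the isotypic components of $W^{\bn}$ of depth at least $c$.

Let $\mathcal{A}_{\bn}\subset\End(W^{\bn})$ be the algebra generated by $\SSS_{\bn}$ and the
$\Omega_{ij}$. The goal of this section is the following.

\begin{theo}\label{theogen}
There exists $c$ such that, for every $\bn$, the image of $\mathcal{A}_{\bn}$ in
$\End(W^{\bn}_{\geq c})$ is the whole commutant of $G\rtimes D_{\bn}$.
\end{theo}

\subsection{A commutative algebra}

Let $\mathcal{E}=\bigoplus_p\End(W_p)$. Let $Z\subset\mathcal{E}$ be the closed subscheme of
the $X=(X_1,\dots,X_r)$ such that, for all $p$ and $p'$,
\begin{equation}\label{eqZ}
(X_p\otimes X_{p'})\,\Omega=\Omega\,(X_p\otimes X_{p'})\quad\text{on }W_p\otimes W_{p'}.
\end{equation}
We do not know it to be reduced. It is stable under left and right multiplication by $G$,
and its coordinate ring $A$ is $\N^r$-graded.

Write $X^{\bn}=\bigotimes_pX_p^{\otimes n_p}$. These tensors span the commutant of
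$\SSS_{\bn}$ in $\End(W^{\bn})$. This commutant is thereby identified with the dual of the
space of polynomials of degree $\bn$ on $\mathcal{E}$. The part of degree $\bn$ of the ideal
of $Z$ is spanned by the entries of the commutators $[X^{\bn},\Omega_{ij}]$. It follows that
$$A_{\bn}^*=\mathcal{C}_{\bn},$$
where $\mathcal{C}_{\bn}$ is the commutant of $\mathcal{A}_{\bn}$ in $\End(W^{\bn})$. Unless
otherwise stated, $G$ acts on $Z$ and on $\mathcal{C}_{\bn}$ by left multiplication.

For $\theta\in D$, let $Z_\theta\subset Z(\C)$ be the set of the $X$ of the form
$X_p=z_p\,g\theta$. Here $g\in G$ does not depend on $p$, the $z_p$ are scalars, and it is
understood that $X_p=0$ when $\theta\nu_p\neq\nu_p$. Let $J\subset A$ be the ideal of the
elements that vanish on all the $Z_\theta$. It is graded and stable under $G\times G$.

\begin{lemma}\label{lemJ}
If the $G$-module $J_{\bn}^*$ has no constituent of depth at least $c$, then the conclusion
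of theorem \ref{theogen} holds for this $\bn$ and this $c$.
\end{lemma}

\begin{proof}
We have $J_{\bn}^*=\mathcal{C}_{\bn}/\mathcal{S}_{\bn}$, where $\mathcal{S}_{\bn}$ is spanned
by the $X^{\bn}$ with $X\in\bigcup Z_\theta$. This is the linear span of
$G\rtimes D_{\bn}$ in $\End(W^{\bn})$.

Let $e$ be the $G$-equivariant projector onto $W^{\bn}_{\geq c}$. It belongs to
$\mathcal{S}_{\bn}$ and commutes with it. Left multiplication by $e$ is the projection of
$\mathcal{C}_{\bn}$ onto its constituents of depth at least $c$. The assumption therefore
means that $e\,\mathcal{C}_{\bn}=e\,\mathcal{S}_{\bn}$. Hence the commutant
$e\,\mathcal{C}_{\bn}e$ of $\mathcal{A}_{\bn}$ on $W^{\bn}_{\geq c}$ is $e\,\mathcal{S}_{\bn}$.

Endow the $W_p$ with Hermitian products invariant under a compact form of $G$. The
permutations are then unitary and the $\Omega_{ij}$ are selfadjoint, so
$\mathcal{A}_{\bn}$ is semisimple. We conclude by the double commutant theorem.
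\end{proof}

\subsection{Invertible points}

Let $Z^\circ$ be the open subscheme of $Z$ where at least one $X_p$ is invertible.

\begin{prop}\label{propinv}
The scheme $Z^\circ$ is reduced, and its complex points belong to $\bigcup_\theta Z_\theta$.
\end{prop}

\begin{proof}
It is enough to consider the open subscheme where $X_1$ is invertible. The equation
(\ref{eqZ}) for $p=p'=1$ defines a closed subgroup scheme $\Gamma$ of $\GL(W_1)$. By
Cartier's theorem it is smooth, the characteristic being $0$.

Since $W_1$ is faithful, $\Omega$ is a nondegenerate tensor on the subspace $\s$ of
$\End(W_1)$. A complex point of $\Gamma$ therefore normalizes $\s$, and induces on it an
automorphism that preserves the form. As $\Gamma$ is reduced, we get a morphism
$\Gamma\to\Aut(\s)$. By Schur's lemma, the points of $\Gamma$ are the $z\,g\theta$ with
$z\in\C^\times$, $g\in G$, $\theta\in D$ and $\theta\nu_1=\nu_1$.

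Let now $X_1$ be a point of $\Gamma$ with values in a commutative $\C$-algebra, and let
$\gamma$ be its image in $\Aut(\s)$. Using $\Omega=\sum\gamma(e_a)\otimes\gamma(e^a)$, the
equation (\ref{eqZ}) for the pair $(1,p)$ reads
$$\sum_a\gamma(e_a)X_1\otimes\bigl(X_pe^a-\gamma(e^a)X_p\bigr)=0 .$$
This is equivalent to $X_p\,x=\gamma(x)X_p$ for all $x\in\s$, and these conditions imply all
the other equations (\ref{eqZ}).

For $p\neq1$ they form a linear system in $X_p$, with coefficients in $\C[\Gamma]$. At the
point $z\,g\theta$, its space of solutions is $\C\,g\theta$ if $\theta\nu_p=\nu_p$, and is
$0$ otherwise. Its rank is thus locally constant on the reduced scheme $\Gamma$. Hence our
open subscheme is a vector bundle over $\Gamma$, and its points are as stated.
\end{proof}

\subsection{Singular points}

Let $\mathfrak{p}_i$ be the standard maximal parabolic subalgebra attached to $\alpha_i$, and
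$\mathfrak{u}_i=\mathfrak{p}_i^\perp$ its nilradical. The subspace $W_p^{(i)}$ of $W_p$
annihilated by $\mathfrak{u}_i$ is the sum of the weight spaces of weight
$\nu_p-\sum\beta_j\alpha_j$ with $\beta_i=0$. Let $Y$ be the complement of $Z^\circ$ in $Z$,
with its reduced structure.

\begin{prop}\label{propsing}
For every $X\in Y(\C)$, there exist $g\in G$ and an index $i$ such that
$X_p(W_p)\subset g\,W_p^{(i)}$ for all $p$.
\end{prop}

\begin{proof}
Let $N_p=X_p(W_p)$, which is a proper subspace of $W_p$. We may assume that one of them is
nonzero. The subgroup $Q\subset G$ that stabilizes all the $N_p$ then has a Lie algebra
$\mathfrak{q}\neq\s$. Let $\mathfrak{a}\subset\mathfrak{q}$ be the set of the elements of
$\s$ that annihilate all the $N_p$.

By (\ref{eqZ}), $\Omega$ preserves each $N_p\otimes N_{p'}$. Apply a linear form
$\varphi\in W_{p'}^*$ to the second factor. We find that, for $u\in N_{p'}$, the element
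$$x_{u,\varphi}=\sum_a\varphi(e^au)\,e_a$$
belongs to $\mathfrak{q}$. Since $(x_{u,\varphi},y)=\varphi(yu)$ for $y\in\s$, the orthogonal
of the set of all the $x_{u,\varphi}$ is $\mathfrak{a}$. Therefore
$$0\neq\mathfrak{q}^\perp\subset\mathfrak{a}\subset\mathfrak{q}.$$

In particular the form is degenerate on $\mathfrak{q}$. Now a connected reductive subgroup of
$G$ is the complexification of a compact subgroup, and the form is negative definite on the
Lie algebra of the latter. Hence the identity component of $Q$ is not reductive. By the
Borel--Tits theorem \cite{BT}, it is contained in a proper parabolic subgroup.

We thus have $\mathfrak{q}\subset\Ad(g)\mathfrak{p}_i$ for some $g$ and $i$. Taking
orthogonals gives $\Ad(g)\mathfrak{u}_i\subset\mathfrak{q}^\perp\subset\mathfrak{a}$, which
is the assertion.
\end{proof}

\begin{cor}\label{corsing}
For every $\bn$, all the constituents of the $G$-module $\C[Y]_{\bn}^*$ have depth $0$.
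\end{cor}

\begin{proof}
Since $Y$ is reduced, this module is spanned by the $X^{\bn}$ for $X\in Y(\C)$. Let
$F_i=\bigotimes_p(W_p^{(i)})^{\otimes n_p}$, and let $\langle F_i\rangle$ be the
$G$-submodule of $W^{\bn}$ that it generates. By the proposition, $\C[Y]_{\bn}^*$ is
contained in $\sum_i\Hom(W^{\bn},\langle F_i\rangle)$.

In an irreducible quotient of $\langle F_i\rangle$, the image of $F_i$ is nonzero and stable
under the Borel subalgebra, so it contains the highest weight vector. The highest weight
$\mu$ is thus a weight of $F_i$, and the coordinate of $\nu(\bn)-\mu$ on $\alpha_i$ is $0$.
\end{proof}

\subsection{Proof of theorem \ref{theogen}}

By proposition \ref{propinv}, the ideal $J$ restricts to zero on $Z^\circ$. It is finitely
generated, so it is annihilated by a power of the ideal $I_Y$ of $Y$. The $I_Y^kJ$ then form
a finite filtration of $J$. Its successive quotients are finitely generated graded
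$\C[Y]$-modules, with a compatible rational action of $G$.

Their direct sum is a quotient of $\C[Y]\otimes F$, for some finite-dimensional graded
$G$-module $F=\bigoplus F_{\bk}$. Choose $c$ greater than all the coordinates of the
$\nu(\bk)-\eta$, where $\bk$ runs over the degrees of $F$ and $\eta$ over the weights of
$F_{\bk}^*$.

Let $\mu$ be the highest weight of a constituent of $J_{\bn}^*$. This constituent occurs in
$\C[Y]_{\bn-\bk}^*\otimes F_{\bk}^*$ for some $\bk$. Hence $\mu=\mu'+\eta$, where $\mu'$ is
the highest weight of a constituent of $\C[Y]^*_{\bn-\bk}$ and $\eta$ is a weight of
$F_{\bk}^*$. We have
$$\nu(\bn)-\mu=\bigl(\nu(\bn-\bk)-\mu'\bigr)+\bigl(\nu(\bk)-\eta\bigr).$$
By corollary \ref{corsing}, one coordinate of the first term is zero. So $\mu$ has depth
less than $c$, and lemma \ref{lemJ} concludes the proof. \qed

\section{Regular highest weights}

We keep the notations of \S 3, with a single module $W$ whose highest weight $\nu$ is
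regular. We let $c_0=1$ if all the roots of $\s$ have the same length, and $c_0=2$
otherwise.

\begin{theo}\label{theogenreg}
For all large enough $n$, the conclusion of theorem \ref{theogen} holds for $W^{\otimes n}$
with $c=c_0$.
\end{theo}

Let $w$ be a highest weight vector. We choose root vectors with $(e_\alpha,f_\alpha)=1$, and
the contravariant symmetric bilinear form $\langle\ ,\ \rangle$ on $W$ for which
$\langle w,w\rangle=1$ and ${}^te_\alpha=f_\alpha$. Then $\Omega$ is symmetric, so $Z$ is
stable under transposition. We denote by $U^+$ and $U^-$ the standard maximal unipotent
subgroups of $G$, and we write $f_i$ for $f_{\alpha_i}$.

Since $\nu$ is regular, the vectors $f_\alpha w$, for $\alpha>0$, are linearly independent.
Let $W'$ be the orthogonal of the span of $w$ and of these vectors. The action map
$$U^-\times(w+W')\to\{u\in W\mid\langle w,u\rangle=1\}$$
is an isomorphism. This is a case of the local structure theorem of \cite{BLV}: one solves
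for the coordinates on $U^-$ one at a time, by increasing height of the roots.

Let $x_0\in A_1$ be the function $X\mapsto\langle w,Xw\rangle$. Let $Z'$ be the closed
subscheme of $Z$ defined by $Xw\in w+W'$ and ${}^tXw\in w+W'$. By the above, multiplication
gives an isomorphism
\begin{equation}\label{eqloc}
\C^\times\times U^-\times Z'\times U^+\ \simeq\ \{X\in Z\mid x_0(X)\text{ is invertible}\}.
\end{equation}
Let $T$ be the span of the $f_iw$.

\begin{lemma}\label{lemslice}
The points of $Z'$ preserve $T$. Define $x_{ij}\in\C[Z']$ by $Xf_jw=\sum_ix_{ij}f_iw$. These
functions generate the algebra $\C[Z']$, and they satisfy
$$x_{ij}=0\ \text{ if }(\nu,\alpha_i)\neq(\nu,\alpha_j),\qquad
x_{ij}x_{kl}=0\ \text{ if }(\alpha_i,\alpha_k)\neq(\alpha_j,\alpha_l).$$
\end{lemma}

\begin{proof}
Let $X$ be a point of $Z'$ with values in a commutative $\C$-algebra. Let $h$ be the
operator that acts on the weight space of weight $\eta$ by $(\nu,\eta)$.

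The vector $u=Xw$ satisfies $\Omega(u\otimes u)=(\nu,\nu)\,u\otimes u$. Pair the first factor
with $w$. We have $\langle w,f_\alpha u\rangle=0$ and
$\langle w,e_\alpha u\rangle=\langle f_\alpha w,u\rangle=0$, so we get $hu=(\nu,\nu)u$. As
$(\nu,\eta)<(\nu,\nu)$ for the other weights $\eta$, this gives $Xw=w$. Similarly
${}^tXw=w$, so $X$ preserves $w^\perp$.

For $y\in w^\perp$ we have
$$\Omega(w\otimes y)=w\otimes hy+\sum_{\alpha>0}f_\alpha w\otimes e_\alpha y .$$
Let $\delta(y)$ be the component of this vector in $w^\perp\otimes w^\perp$. From
(\ref{eqZ}) we get $Xh=hX$ and $(X\otimes X)\delta=\delta X$ on $w^\perp$.

Write $w^\perp=T\oplus T'$, where $T'$ is the sum of the remaining weight spaces. The map
$\delta$ vanishes on $T$. It is injective on $T'$, because for a nonzero weight vector
$y\in T'$ some $e_{\alpha_i}y$ is a nonzero element of $w^\perp$. Hence $X$ preserves $T$.
The same holds for ${}^tX$, so $X$ also preserves $T'$.

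For a weight vector $y\in T'$, the vector $Xy\in T'$ is then determined by
$\delta(Xy)=(X\otimes X)\delta(y)$. The tensor $\delta(y)$ only involves weights higher than
that of $y$. By induction, all the entries of $X$ are polynomials in the $x_{ij}$.

The first relations express that $Xh=hX$ on $T$. Finally, the component of
$\Omega(f_iw\otimes f_kw)$ in $T\otimes T$ is
$(\nu-\alpha_i,\nu-\alpha_k)\,f_iw\otimes f_kw$. The restriction of $X\otimes X$ to
$T\otimes T$ commutes with this diagonal operator. Together with the first relations, this
gives the second ones.
\end{proof}

The maximal torus acts on $Z'$ by $X\mapsto\nu(t)^{-1}tX$, and this multiplies $x_{ij}$ by
$\alpha_i(t)^{-1}$. The algebra $\C[Z']$ is thus graded by the root lattice, with $x_{ij}$
of degree $\alpha_i$.

\begin{lemma}\label{lemmon}
Let $\beta=\sum\beta_i\alpha_i$ with $\beta_i\geq c_0$ for all $i$. Let $f\in\C[Z']$ have
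degree $\beta$. If $f$ vanishes at all the $\theta\in D$ that fix $\nu$, then $f=0$.
\end{lemma}

\begin{proof}
Let $\prod_sx_{i_sj_s}$ be a nonzero monomial of degree $\beta$. By lemma \ref{lemslice} we
have $(\alpha_{i_s},\alpha_{i_{s'}})=(\alpha_{j_s},\alpha_{j_{s'}})$ whenever $s\neq s'$.
Two simple roots have a positive scalar product if and only if they are equal. Moreover
every index occurs among the $i_s$. Hence $j_s=\theta(i_s)$ for some permutation $\theta$ of
the simple roots.

This permutation preserves the scalar products of distinct simple roots, as well as the
numbers $(\nu,\alpha_i)$. It also preserves the lengths: either they are all equal, or each
index occurs at least twice. So $\theta\in D$ and $\theta\nu=\nu$.

It follows that $f$ is a linear combination of the monomials
$\prod_ix_{i,\theta(i)}^{\beta_i}$, for such $\theta$. Among them, only the one attached to
$\theta$ is nonzero at the point $\theta^{-1}$ of $Z'$. The lemma follows.
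\end{proof}

\begin{proof}[Proof of theorem \ref{theogenreg}]
Let $J^+_n$ be the sum of the isotypic components of $J_n$ whose duals have depth at least
$c_0$, and let $J^+=\bigoplus J_n^+$. It is stable under $G\times G$. It is also an ideal.
Indeed, if the irreducible module of highest weight $\mu$ occurs in the tensor product of
$W$ with that of highest weight $\mu'$, then $(n+1)\nu-\mu\geq n\nu-\mu'$.

We claim that $J^+[x_0^{-1}]=0$. Otherwise, the unipotent group $U^-\times U^+$ has a nonzero
invariant in this space. Multiplying it by a large power of $x_0$, we get an element
$f\in J_n^+$ which is invariant under $X\mapsto u^-Xu^+$, and whose image in $A[x_0^{-1}]$
is nonzero. We may assume that $f(tX)=\mu(t)f(X)$ for $t$ in the maximal torus.

Since $f$ is invariant under $U^-$, the weight $\mu$ is the highest weight of a constituent
of $(J_n^+)^*$. So all the coordinates of $\beta=n\nu-\mu$ are at least $c_0$. By
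(\ref{eqloc}), the restriction of $f$ to $Z'$ is nonzero. It has degree $\beta$, and it
vanishes on the $Z_\theta$. This contradicts lemma \ref{lemmon}, and proves the claim.

The support of $J^+$ is thus contained in the zero locus of $x_0$, and of all its translates
under $G\times G$. These translates span the irreducible module $\End(W)^*$. Hence the
finitely generated graded module $J^+$ is supported at the origin, and $J^+_n=0$ for large
$n$. We conclude by lemma \ref{lemJ}.
\end{proof}

\section{Tensor squares}

The two lemmas below are classical, see \cite{KATZ}. We include the proofs for the
convenience of the reader.

\begin{lemma}\label{lemlarsen}
Let $M_1,\dots,M_k$ be complex vector spaces of dimension at least $2$, and let
$H\subset\prod_a\GL(M_a)$ be an algebraic subgroup. Assume that $H$ acts irreducibly on
$S^2M_a$, on $\Lambda^2M_a$, and on $M_a\otimes M_b$ for $a\neq b$. Then $H$ acts irreducibly
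on each $\sll(M_a)$. If in addition its image in each $\PGL(M_a)$ is infinite, then $H$
contains $\prod_a\SL(M_a)$.
\end{lemma}

\begin{proof}
Each $M_a$ is irreducible, since $S^2M_a$ is. So $M_a\otimes M_a^*$ is semisimple. We have
$\dim\End_H(M_a\otimes M_a^*)=\dim\End_H(M_a\otimes M_a)=2$, hence $\sll(M_a)$ is
irreducible.

Under the additional assumption, the image of the Lie algebra of $H$ in
$\mathfrak{pgl}(M_a)\simeq\sll(M_a)$ is a nonzero submodule, hence is everything. The derived
algebra $\mathfrak{d}$ of this Lie algebra therefore maps onto each $\sll(M_a)$.

Suppose that $\mathfrak{d}$ does not map onto $\sll(M_a)\times\sll(M_b)$, for some $a\neq b$.
By Goursat's lemma, $M_b$ is isomorphic to $M_a$ or to $M_a^*$ as a $\mathfrak{d}$-module.
Then $M_a\otimes M_b$ is the sum of two irreducible $\mathfrak{d}$-modules of different
dimensions. Both are stable under $H$, which normalizes $\mathfrak{d}$. This is a
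contradiction.

Finally, a subalgebra of a product of simple Lie algebras that maps onto each pair of
factors is the whole product \cite{RIBET}.
\end{proof}

\begin{lemma}\label{lemjordan}
For every $d\geq2$ there exists $e(d)\geq1$ with the following property. If a finite subgroup
of $\PGL_d(\C)$ acts irreducibly on $\sll_d$, then its exponent divides $e(d)$.
\end{lemma}

\begin{proof}
By Jordan's theorem, such a group has an abelian normal subgroup $K$ whose index is bounded
in terms of $d$. The commutator of two lifts of elements of $K$ is a $d$-th root of unity.
Hence the lifts of the elements of the normal subgroup $K^d$ commute with each other. If
$K^d\neq1$, it fixes the traceless part of a nonscalar lift. By irreducibility it then fixes
all of $\sll_d$, which is absurd. So $K^d=1$.
\end{proof}

In the next statement, the $M_a$ are representations of the same group $B_\ul$, of the kind
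constructed in \S 2. They may come from different simple Lie algebras, with the same
parameter $v$. Lemma \ref{lemlift} and its proof apply to this situation.

\begin{prop}\label{propdense}
Assume that the nonzero spaces among $S^2\overline{M}_a$, $\Lambda^2\overline{M}_a$ and
$\overline{M}_a\otimes\overline{M}_b$, for $a\neq b$, are irreducible under the joint action
of $\SSS_\ul$ and the $\Omega_{ij}$. Then, for almost all $v$, the images of $P_n'$ and of
$B_\ul'$ are Zariski-dense in $\prod_a\SL(M_a)$.
\end{prop}

\begin{proof}
We may discard the $M_a$ of dimension $1$. Let $H$ be the Zariski closure of $B_\ul$ in
$\prod_a\GL(M_a)$. By Burnside's theorem and lemma \ref{lemlift}, the irreducibility
assumptions of lemma \ref{lemlarsen} are satisfied for almost all $v$.

Fix $a$, and let $d=\dim M_a$. One of the $\Omega_{ij}$ is not a scalar on $\overline{M}_a$.
Otherwise $S^2\overline{M}_a$ would be irreducible under $\SSS_\ul$ alone. But $\SSS_\ul$ is
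a product of symmetric groups, so its representations are orthogonal, and
$S^2\overline{M}_a$ contains an invariant line.

The corresponding $\gamma_{ij}$ is diagonalizable and not scalar over $\Q(v)$. It thus has
two eigenvalues $v^k$ and $v^l$ on $M_a$, with $k\neq l$. We exclude the finitely many $v$
such that $v^{(k-l)e(d)}=1$. By lemma \ref{lemjordan}, the image of $H$ in $\PGL(M_a)$ is
then infinite.

Lemma \ref{lemlarsen} now shows that $H$ contains $\prod_a\SL(M_a)$. This group is connected
and $P_n$ has finite index in $B_\ul$, so the closure of $P_n$ contains it too. It is also
perfect, and we conclude by taking commutator subgroups.
\end{proof}

\section{Proof of theorems \ref{maintheo} and \ref{theoreg}}

We begin with theorem \ref{maintheo}. We apply theorem \ref{theogen} twice: first to
$\s=\g$ and the modules $V_\la$, then to $\s=\g\oplus\g$ and the modules
$V_\la\boxtimes V_\la$, for $\la\in\Lambda$. Let $c$ be the larger of the two constants so
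obtained. Let $\ul\in\Lambda^n$, and let $\bn$ be the sequence of its multiplicities.

In the first case $W^{\bn}=V(\ul)$ and $D_{\bn}=D_\ul$. By (\ref{eqdec}), theorem
\ref{theogen} says that $\SSS_\ul$ and the $\Omega_{ij}$ generate
$\prod_E\End(\overline{M}_E)$, where $E$ runs over the pairs of depth at least $c$. Part (1)
follows from lemma \ref{lemlift}.

In the second case $W^{\bn}=V(\ul)\otimes V(\ul)$. The group $\SSS_\ul$ acts diagonally, and
the Casimir tensor of $\g\oplus\g$ acts by $\Omega_{ij}\otimes1+1\otimes\Omega_{ij}$. The
group that appears in theorem \ref{theogen} is now the wreath product
$$\bigl((G\rtimes D_\ul)\times(G\rtimes D_\ul)\bigr)\rtimes\Z/2\Z,$$
where $\Z/2\Z$ exchanges the two copies of $V(\ul)$. By (\ref{eqdec}), its irreducible
constituents are of two kinds:
\begin{itemize}
\item for $E\neq E'$, the module $(E\boxtimes E')\oplus(E'\boxtimes E)$, with multiplicity
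space $\overline{M}_E\otimes\overline{M}_{E'}$;
\item the two extensions of $E\boxtimes E$, with multiplicity spaces $S^2\overline{M}_E$ and
$\Lambda^2\overline{M}_E$.
\end{itemize}
The depth of $E\boxtimes E'$ is the smaller of the depths of $E$ and $E'$. When both are at
least $c$, theorem \ref{theogen} shows that these multiplicity spaces are irreducible under
$\SSS_\ul$ and the $\Omega_{ij}$. Part (2) follows from proposition \ref{propdense}, and
theorem \ref{maintheo} is proved.

\medskip

The same argument, with theorem \ref{theogenreg} in place of theorem \ref{theogen}, proves
part (1) of theorem \ref{theoreg}.

We turn to part (2), so $\g$ is simply laced. Let $I$ and $I'$ belong to a set of
representatives of the labelled connected subdiagrams. We apply theorem \ref{theogenreg} to
$\s=\g_I\oplus\g_{I'}$ and $W=V_{\la_I}\boxtimes V_{\la_{I'}}$, with $c_0=1$. If $I=I'$, we
obtain as above the irreducibility of $S^2\overline{M}_{I,E}$, of
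$\Lambda^2\overline{M}_{I,E}$, and of $\overline{M}_{I,E}\otimes\overline{M}_{I,E'}$ for
$E\neq E'$. If $I\neq I'$, no diagram automorphism fixing the highest weight exchanges the two
simple ideals, and we obtain the irreducibility of
$\overline{M}_{I,E}\otimes\overline{M}_{I',E'}$. There are finitely many pairs $(I,I')$, so
all this holds for $n$ large and for all the $E,E'$ of depth at least $1$. By proposition
\ref{propdense}, the image of $B_n'$ is Zariski-dense in $\prod_I\prod_E\SL(M_{I,E})$ for
almost all $v$.

It remains to compare this with the action on $V_\la^{\otimes n}$, which is a direct sum of
copies of the $M_\mu$. Let $S$ be the support of $n\la-\mu$, and let $I_1,\dots,I_k$ be its
connected components. Let $V^S$ be the sum of the weight spaces of $V_\la$ whose weight lies
in $\la-\sum_{i\in S}\N\alpha_i$. It is the irreducible module
$V_{\la_{I_1}}\boxtimes\dots\boxtimes V_{\la_{I_k}}$ over the quantum group of
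$\g_{I_1}\oplus\dots\oplus\g_{I_k}$, and the other raising generators annihilate it. On
$V^S\otimes V^S$, the braiding of $U_q(\g)$ agrees up to a scalar with that of this smaller
quantum group.

The weight space of weight $\mu$ is contained in $(V^S)^{\otimes n}$. Hence, as a
representation of $B_n'$, the space $M_\mu$ is a tensor product of $k$ spaces of highest
weight vectors, one for each $\g_{I_j}$, all of depth at least $1$. Each of these is a direct
sum of modules $M_{I_j,E}$. The action of $B_n'$ on $V_\la^{\otimes n}$ thus factors through an
algebraic representation of $\prod_I\prod_E\SL(M_{I,E})$. Taking $S=I$ shows that every
$M_{I,E}$ occurs in it as a direct summand. This representation is therefore faithful, and
theorem \ref{theoreg} is proved.

\end{document}
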